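\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\I}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[From the quenched CLT to the almost sure invariance principle]
{From the quenched central limit theorem to the almost sure invariance principle in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

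\begin{abstract}
We study adapted stationary ergodic processes with values in an arbitrary separable Banach space. We prove that a conditional form of Doob's $L^2$ inequality implies the bounded law of the iterated logarithm, with a weak $L^2$ maximal inequality. Under the same inequality, the quenched central limit theorem implies the almost sure invariance principle, in both directions of time. In $2$-smooth spaces we check these hypotheses under one projective condition, which is weaker than both the Maxwell-Woodroofe condition and the absolutely convergent Dedecker-Rio condition. In particular, the law of the iterated logarithm holds under the latter. The proofs use no martingale approximation. They rest on the construction of a large set whose return time is known in advance.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\theta$ is an ergodic automorphism of a probability space $(\Omega,\F,\P)$. We fix $\F_0\subset\F$ such that the $\sigma$-algebras $\F_n:=\theta^{-n}(\F_0)$, $n\in\Z$, increase with $n$. Conditional expectation and probability given $\F_n$ are denoted by $\E_n$ and $\P_n$. For a square integrable $\F_0$-measurable variable $X$, put
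$$X_n:=X\circ\theta^n,\qquad S_n:=X_1+\dots+X_n,\qquad S_n^*:=\max_{0\le k\le n}|S_k|\,.$$

Much of the limit theory of such sums is built around two projective conditions. The first is that of Maxwell and Woodroofe \cite{MW}, which in dyadic form reads
\begin{equation}\label{MW}
\sum_{p\ge0}2^{-p/2}\|\E_0(S_{2^p})\|_2<\infty\,.
\end{equation}
They proved the central limit theorem (CLT) under \eqref{MW}. Peligrad and Utev \cite{PU} obtained the weak invariance principle (WIP), and Zhao and Woodroofe \cite{ZW} obtained the law of the iterated logarithm (LIL) under a logarithmic strengthening. Cuny and Merlev\`ede \cite{CM} showed that the WIP is quenched: it holds for almost every realization of the past. Finally, Cuny \cite{Cuny} proved the LIL and the almost sure invariance principle (ASIP) under \eqref{MW} itself, and extended them to $2$-smooth Banach spaces and to $L^p$ spaces.

\smallskip

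The second condition comes from Dedecker and Rio \cite{DR}:
\begin{equation}\label{DR}
\sum_{n\ge1}\E\big(|X_0|\,|\E_0(X_n)|\big)<\infty\,.
\end{equation}
They proved the WIP, in fact as soon as $\sum_nX_0\E_0(X_n)$ converges in $L^1$. Dedecker, Merlev\`ede and Peligrad \cite{DMP} proved the quenched WIP under \eqref{DR}. This condition contains the optimal strong mixing condition of Doukhan, Massart and Rio \cite{DMR}, under which Rio \cite{Rio} established the LIL. Dedecker and Merlev\`ede \cite{DMasip} extended Rio's theorem to Hilbert spaces, under a projective condition stronger than \eqref{DR}. To our knowledge, the LIL under \eqref{DR} was not known, even for real variables. Neither of \eqref{MW} and \eqref{DR} implies the other.

\smallskip

In these works each condition has its own proof of the LIL, separate from the proof of the quenched theorem. We show here that the first result is a consequence of the second. The link between them is the inequality
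\begin{equation}\label{dom}
\E_0\big((S_n^*)^2\big)\le\E_0(V\circ\theta+\dots+V\circ\theta^{2n})\qquad\text{a.s., for every $n\ge1$},
\end{equation}
where $V\ge0$ is some integrable variable. For martingale differences this follows from Doob's inequality, with $V=4X^2$. Here is the real-valued case of our results. We write $L(x):=\max(\log x,1)$.

\begin{theo}\label{intro}
Let $X$ be real-valued and satisfy \eqref{dom}. Assume that, for some $\sigma\ge0$,
$$\E_0(S_n)/\sqrt n\to0\qquad\text{and}\qquad\E_0(S_n^2)/n\to\sigma^2\qquad\text{a.s.}$$
Then the quenched WIP holds. Moreover, on an extension of the probability space there are i.i.d. $N(0,\sigma^2)$ variables $(\zeta_i)$ such that
$$S_n-(\zeta_1+\dots+\zeta_n)=o\big(\sqrt{nL(L(n))}\big)\qquad\text{a.s.}$$
All these hypotheses are satisfied under \eqref{MW}, and also under \eqref{DR}.
\end{theo}

The hypotheses involve only conditional moments of order one and two, and no rate of convergence is required.

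The general statement, Theorem \ref{asip}, holds in every separable Banach space: \eqref{dom} and the quenched CLT imply the ASIP. The quenched CLT alone does not imply the LIL, even if $\sup_n\E_0((S_n^*)^2)/n$ is almost surely finite (Proposition \ref{counter}). We also prove that \eqref{dom} alone puts the maximal function of the LIL in weak $L^2$. Under \eqref{MW}, this was obtained in \cite{Cuny} in weak $L^r$ for $r<2$.

In $2$-smooth spaces we verify the hypotheses under a new projective condition, see \eqref{new}, which contains both \eqref{MW} and \eqref{DR}. Since our ASIP also holds backward in time, it applies to non-invertible dynamical systems. In particular it covers Banach-valued reverse martingales, for which the ASIP was left aside in \cite[Section 3]{Cuny}.

\smallskip

Let us describe the method. The main step is Lemma \ref{return}. It provides a set of large probability whose return time is $\F_0$-measurable, and is long enough for the conditional second moments to be diffusive. This cuts $\Z$ into stationary blocks of predictable length, with square integrable oscillations. The rare blocks with a large oscillation are discarded by the classical truncation argument of Hartman and Wintner. The others are handled by counting successive crossings, in the spirit of Burkholder's distribution function inequalities \cite{Burkholder}. The Gaussian variables are then built by conditional coupling, as in Berkes and Philipp \cite{BP}. For the projective condition we combine the pathwise approach to maximal inequalities used in \cite{DR} with a dyadic decomposition. Dyadic arguments are also central in \cite{PU} and \cite{Cuny}.

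\smallskip

Section \ref{gen} contains definitions and two lemmas. Section \ref{domsec} gives the general results. Sections \ref{maxsec} and \ref{limsec} deal with projective conditions, and Section \ref{ex} with examples. The proofs of the results of Sections \ref{gen}--\ref{limsec} are in the appendix.

\section{Generalities on conditional limit theorems in Banach spaces}\label{gen}

From now on, $(\X,|\cdot|)$ is a real separable Banach space and $X\in L^2(\Omega,\F_0,\P,\X)$. We refer to \cite{LT} for probability in Banach spaces. We define $S_n$ for every $n\in\Z$ by $S_0=0$ and $S_n-S_{n-1}=X_n$. Intervals have integer endpoints, and the oscillation on $I=[a,b]$ is
$$\osc(I)=\osc(a,b):=\max_{a\le i\le j\le b}|S_j-S_i|\,.$$
Thus $S_n^*\le\osc(0,n)\le2S_n^*$. The event $\theta^{-t}(B)$ is written $\{\theta^t\in B\}$. Unless otherwise stated, $C$ denotes an absolute constant which may change from line to line.

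\begin{defn}
Let $\gamma$ be a centered Gaussian measure on $\X$. The \emph{quenched CLT} holds with limit $\gamma$ if, almost surely, the conditional law of $S_n/\sqrt n$ given $\F_0$ converges weakly to $\gamma$. The \emph{quenched WIP} holds if, almost surely, the conditional law of the polygonal line through the points $(k/n,S_k/\sqrt n)_{0\le k\le n}$ converges weakly in $C([0,1],\X)$ to the law of the Brownian motion associated with $\gamma$.
\end{defn}

\begin{defn}
The \emph{two-sided ASIP} holds with limit $\gamma$ if, on an extension of the probability space, there are i.i.d. variables $(\zeta_i)_{i\in\Z}$ of law $\gamma$ whose partial sums, given by $Z_0=0$ and $Z_n-Z_{n-1}=\zeta_n$, satisfy
$$|S_n-Z_n|=o\big(\sqrt{|n|L(L(|n|))}\big)\qquad\text{a.s., as $n\to\pm\infty$}.$$
\end{defn}

By the LIL for Gaussian variables \cite[Chapter 8]{LT}, the ASIP implies that the sequence $(S_n/\sqrt{2nL(L(n))})_{n\ge1}$ is almost surely relatively compact, and that
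$$\limsup_{n\to\infty}\frac{|S_n|}{\sqrt{2nL(L(n))}}=\sup_{|x^*|\le1}\Big(\int(x^*)^2\,d\gamma\Big)^{1/2}\qquad\text{a.s.}$$

The first lemma is the standard conditional ergodic theorem.

\begin{lem}\label{erg}
For every real $W\in L^1(\P)$, we have $n^{-1}\sum_{k=1}^n\E_0(W\circ\theta^k)\to\E(W)$ a.s. Moreover, $\E_0(\max_{1\le k\le n}|X_k|^2)=o(n)$ a.s.
\end{lem}

\begin{defn}
The space $\X$ is \emph{$(2,D)$-smooth}, where $D\ge1$, if $|x+y|^2+|x-y|^2\le2|x|^2+2D^2|y|^2$ for all $x,y\in\X$. It is \emph{$2$-smooth} if this holds for some $D$.
\end{defn}

Hilbert spaces and the spaces $L^p$, $2\le p<\infty$, are $2$-smooth. A quotient of a $(2,D)$-smooth space is $(2,D)$-smooth. We shall use smoothness through the following deterministic inequality.

\begin{lem}\label{path}
Let $\X$ be $(2,D)$-smooth. There is a $CD^2$-Lipschitz map $\Phi:\X\times[0,\infty)\to\X^*$, with $\Phi(0,0)=0$, such that for all $x_0=0,x_1,\dots,x_N$ in $\X$, writing $y_k:=\max_{i\le k}|x_i|$,
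$$y_N^2\le\sum_{k=1}^N\Phi(x_{k-1},y_{k-1})(x_k-x_{k-1})+CD^2\sum_{k=1}^N|x_k-x_{k-1}|^2\,.$$
\end{lem}

\section{The dominated case}\label{domsec}

No geometric assumption is made on $\X$ in this section.

\begin{defn}
We say that $X$ is \emph{dominated} by $V$ if $V\ge0$ is integrable and \eqref{dom} holds.
\end{defn}

Taking $n=1$ gives $\E(|X|^2)\le2\E(V)$. We exclude the trivial case $\E(V)=0$. The whole section is based on the next lemma.

\begin{lem}\label{return}
Let $X$ be dominated by $V$ and let $\lambda>4\E(V)$. There are a set $B\in\F_0$ with $\P(B^c)\le4\E(V)/\lambda$, and an $\F_0$-measurable integer $h\ge1$, such that almost surely on $B$:
\begin{itemize}
\item[$(i)$] $h=\min\{n\ge1:\theta^n\in B\}$;
\item[$(ii)$] $\E_0((S_n^*)^2)\le2\lambda n$ for every $n\ge h$.
\end{itemize}
Moreover, $\E(\osc(0,h)^2\I_B)\le C\,\E(V)$.
\end{lem}

We first deduce a maximal inequality.

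\begin{theo}\label{maxlil}
Let $X$ be dominated by $V$. For every $x>0$,
\begin{equation}\label{weak}
\P\Big(\sup_{n\ne0}\frac{|S_n|}{\sqrt{|n|L(L(|n|))}}>x\Big)\le\frac{C\,\E(V)}{x^2}\,.
\end{equation}
\end{theo}

\noindent{\bf Remark.} Weak $L^2$ cannot be replaced by $L^2$, even for i.i.d. real variables; see Siegmund \cite{Siegmund}.

\medskip

We also need to control the increments on sparse sets of times. For $k\ge0$ put
$$r_k:=\lceil\log(k+2)\rceil,\qquad m_k:=2^k/r_k,\qquad b_k:=\sqrt{2^kr_k}=r_k\sqrt{m_k}\,.$$
Given $B$ as above, let $\T:=\{t\in\Z:\theta^t\in B\}$. Two intervals \emph{overlap} if they have more than one common point. A finite family of non-overlapping intervals is \emph{aligned} if all its members, except possibly the last, have their right endpoint in $\T$.

\begin{prop}\label{incr}
Let $X$ be dominated by $V$, and let $B$ be given by Lemma \ref{return} with $\lambda=8\E(V)$. Let $\Xi_k(\eps)$ be the maximum of $\sum_I\osc(I)$ over the aligned families of at most $2r_k$ subintervals of $[-2^k,2^k]$ with total length at most $\eps2^k$. Then
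$$\lim_{\eps\to0}\limsup_{k\to\infty}\,\Xi_k(\eps)/b_k=0\qquad\text{a.s.}$$
\end{prop}

The following theorem is our main result.

\begin{theo}\label{asip}
Let $\X$ be any separable Banach space. If $X$ is dominated and satisfies the quenched CLT with limit $\gamma$, then it satisfies the quenched WIP and the two-sided ASIP with limit $\gamma$.
\end{theo}

\noindent{\bf Remark.} The hypotheses are not necessary for the ASIP. Hannan's condition, for instance, implies the ASIP \cite{Cuny15} but not the quenched CLT \cite{VW}.

\medskip

For dominated variables, the quenched CLT is itself a property of the first two conditional moments.

\begin{prop}\label{second}
Let $X$ be dominated. The quenched CLT holds if and only if both of the following conditions are satisfied.
\begin{itemize}
\item[$(i)$] For every $x^*\in\X^*$, almost surely, $\E_0(x^*(S_n))/\sqrt n\to0$ and $\E_0(x^*(S_n)^2)/n$ converges to a constant.
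\item[$(ii)$] For every $\eps>0$ there is a finite-dimensional subspace $F\subset\X$ such that, almost surely, $\limsup_n\E_0(\dist(S_n,F)^2)/n\le\eps$.
\end{itemize}
\end{prop}

\noindent{\bf Remark.} Conditions of this type characterize the conditional CLT in the $L^1$ sense, see Dedecker and Merlev\`ede \cite{DMcond}. Almost sure criteria for real variables appear in \cite{DMP} and \cite{BPP}.

\section{Maximal inequalities under projective conditions}\label{maxsec}

When $n$ is a power of two, define
$$\Gamma(n):=\min_\ell\ \max_{n\le j<3n}\ \frac1\ell\,\E\Big(\osc(-\ell,0)\,\big|\E_0(S_{j+n}-S_j)\big|\Big)\,,$$
where $\ell$ runs over $\{1,2,4,\dots,n\}$. Our condition is
\begin{equation}\label{new}
\sum_{p\ge0}\Gamma(2^p)<\infty\,.
\end{equation}
It asks that the recent oscillation and the predicted future drift be rarely large together. The choice $\ell=n$ leads to \eqref{MW} and the choice $\ell=1$ to \eqref{DR}, but $\ell$ may be chosen freely at each scale.

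\smallskip

We call \emph{weight} an adapted $\X^*$-valued sequence $(H_i)_{i\in\Z}$, strongly measurable, such that $H_i=0$ for $i\le0$ and $|H_j-H_i|\le\osc(i,j)$ for all $i\le j$. For such a sequence,
\begin{equation}\label{pairs}
\sum_{k=1}^NH_{k-1}(X_k)=\sum_{1\le i<k\le N}(H_i-H_{i-1})(X_k)\,.
\end{equation}
Given $N$, put $a_p(i):=\lfloor(N-i)/2^p\rfloor$. For $J\ge0$, let $R_N^J(H)$ be the part of the right-hand side of \eqref{pairs} which corresponds to the pairs with $a_J(i)-a_J(k)\ge2$. The remaining pairs satisfy $k-i<2^{J+1}$.

\begin{lem}\label{bilinear}
Assume \eqref{new}. For every $J\ge0$ there is $V^J\ge0$, with $\E(V^J)\le4\sum_{p\ge J}\Gamma(2^p)$, such that for every weight $H$ and every $n\ge1$,
$$\frac1n\sum_{N=n}^{2n-1}\big|\E_0(R_N^J(H))\big|\le\sum_{t=1}^{2n}\E_0(V^J\circ\theta^t)\qquad\text{a.s.}$$
\end{lem}

\begin{prop}\label{projdom}
Let $\X$ be $(2,D)$-smooth and assume \eqref{new}. Then $X$ is dominated by a variable $V$ with
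$$\E(V)\le CD^2\Big(\E(|X|^2)+\sum_{p\ge0}\Gamma(2^p)\Big)\,.$$
In particular, \eqref{weak} holds with this bound on $\E(V)$.
\end{prop}

\section{WIP and ASIP under projective conditions}\label{limsec}

\begin{theo}\label{proj}
Let $\X$ be $2$-smooth and assume \eqref{new}. Then the quenched WIP and the two-sided ASIP hold. The limit $\gamma$ satisfies $\int(x^*)^2d\gamma=\lim_n\E_0(x^*(S_n)^2)/n$ a.s., for every $x^*\in\X^*$.
\end{theo}

\begin{cor}\label{both}
Let $\X$ be $2$-smooth. Each of \eqref{MW} and \eqref{DR} implies \eqref{new}, hence \eqref{weak}, the quenched WIP and the two-sided ASIP.
\end{cor}

\noindent{\bf Remarks.} {\bf 1.} Under \eqref{MW}, the WIP and the forward ASIP are Theorem 5.3 of \cite{Cuny}. For real variables, the quenched WIP is due to \cite{CM} under \eqref{MW} and to \cite{DMP} under \eqref{DR}. As far as we know, the ASIP under \eqref{DR} is new even when $\X=\R$.

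{\bf 2.} Theorem \ref{intro} follows from Proposition \ref{second}, Theorem \ref{asip} and Corollary \ref{both}.

\medskip

The variable $V$ in \eqref{dom} is essential. A pointwise bound on the conditional moments cannot replace it.

\begin{prop}\label{counter}
There are an ergodic system, a filtration, and a real $X$ with moments of all orders, such that the quenched WIP holds and, almost surely,
$$\sup_n\frac{\E_0((S_n^*)^2)}n<\infty,\qquad\frac{\E_0(S_n)}{\sqrt n}\to0,\qquad\frac{\E_0(S_n^2)}n\to1,\qquad\limsup_n\frac{S_n}{\sqrt{nL(L(n))}}=+\infty\,.$$
\end{prop}

\section{Examples}\label{ex}

\subsection{Independent variables}
Let $(X_n)$ be i.i.d. and square integrable in an arbitrary $\X$, with its natural filtration, and assume that it satisfies the CLT. Then $\sup_n\E((S_n^*)^2)/n<\infty$, see \cite[Chapters 6 and 10]{LT}. Hence $X$ is dominated by a constant. In this case Theorem \ref{asip} reduces to the theorems of Pisier \cite{Pisier} and Philipp \cite{Philipp}, by which the CLT and a second moment imply the compact LIL and the ASIP.

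\subsection{A process satisfying neither classical condition}
Let $X=X'+X''$, where $X'$ and $X''$ are real and bounded, $\sum_n\|\E_0(X_n')\|_1<\infty$, and $X''$ satisfies \eqref{MW}. Both summands are dominated, so $\|\osc(0,n)\|_2=O(\sqrt n)$. Also, $\osc(0,n)\le n\|X\|_\infty$. Taking $\ell=n$ gives
$$\Gamma(n)\le\|X\|_\infty\sum_{n<i<4n}\|\E_0(X_i')\|_1+O\big(n^{-1/2}\|\E_0(X_1''+\dots+X_n'')\|_2\big)\,,$$
so that \eqref{new} holds.

For a concrete case, let $(W_n)$ be the stationary renewal chain which goes from $i\ge1$ to $i-1$, and from $0$ to $i-1$ with probability proportional to $i^{-3}L(i)^{-2}$. Let $X'=\I_{\{W_0=0\}}-\P(W_0=0)$. The return time to $0$ has a second moment, so the strong mixing coefficients are summable \cite{Bolthausen}, and $\sum_n\|\E_0(X_n')\|_1<\infty$. Let $X_n''=(-1)^nX_0''$, where $X_0''$ is an independent random sign.

Then \eqref{DR} fails, since its general term does not tend to $0$. On $\{W_0>n\}$, an event of probability of order $n^{-1}L(n)^{-2}$, the sum $S_n$ is $\F_0$-measurable and of order $n$. Hence $\|\E_0(S_n)\|_2$ is at least of order $\sqrt n/L(n)$, and \eqref{MW} fails too.

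\subsection{Non-invertible dynamical systems}
Let $T$ be an ergodic measure preserving map of a standard probability space $(M,\nu)$, and let $P$ be its transfer operator.

\begin{cor}
Let $\X$ be $2$-smooth and $f\in L^2(\nu,\X)$. Assume that
$$\sum_{p\ge0}2^{-p/2}\Big\|\sum_{i=1}^{2^p}P^if\Big\|_2<\infty\qquad\text{or}\qquad\sum_{n\ge1}\int|f|\,|P^nf|\,d\nu<\infty\,.$$
Then the sums $\sum_{i<n}f\circ T^i$ satisfy the ASIP.
\end{cor}

\noindent{\bf Proof.} Let $\theta$ be the inverse of the natural extension of $T$, let $\pi$ be the factor map, and let $\F_0=\sigma(\pi)$. For $X=f\circ\pi$ and $n\ge0$, we have $\E_0(X_n)=(P^nf)\circ\pi$ and $X_{-n}=f\circ T^n\circ\pi$. Apply Corollary \ref{both} with $n\to-\infty$. \hfill$\square$

\smallskip

The case $Pf=0$ is that of reverse martingale differences. For $\X=\R$ it was treated in \cite{CMrev}.

\subsection{The empirical process}
Let $Y$ be real and $\F_0$-measurable, with distribution function $F$. Let $\mu$ be a finite measure on $\R$ and $X=\I_{\{Y\le\cdot\}}-F$. Put
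$$\tilde\beta(n):=\E\Big(\sup_t\big|\P_0(Y\circ\theta^n\le t)-F(t)\big|\Big)\,.$$
If $\sum_n\tilde\beta(n)<\infty$, then \eqref{DR} holds in $L^p(\mu)$ for every $2\le p<\infty$. The empirical process therefore satisfies the quenched WIP and the ASIP in these spaces, and by inclusion in $L^p(\mu)$ for $1\le p<2$. In terms of $\tilde\beta$, the criterion of \cite[Section 6.2]{Cuny} gives the stronger requirement $\sum_n(\tilde\beta(n)/n)^{1/2}<\infty$.

\appendix

\section{Proof of the results of Section \ref{gen}}

\subsection{Proof of Lemma \ref{erg}}
The operator $Qf=\E_0(f\circ\theta)$ is a positive contraction of $L^1(\F_0)$ and of $L^\infty(\F_0)$, and $\E_0(W\circ\theta^k)=Q^k\E_0(W)$. The averages converge almost surely by the Dunford-Schwartz theorem \cite{Krengel}. The mean ergodic theorem for $\theta$ identifies the limit. For the last assertion, use $\max_k|X_k|^2\le x+\sum_k|X_k|^2\I_{\{|X_k|^2>x\}}$ and let $x\to\infty$. \hfill$\square$

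\subsection{Proof of Lemma \ref{path}}
Let $\psi(x)=|x|^2$ and let $\xi$ be a subgradient of $\psi$ at $x$. Since $\psi(x-v)\ge\psi(x)-\xi(v)$, smoothness gives
$$0\le\psi(x+v)-\psi(x)-\xi(v)\le2D^2|v|^2\,.$$
So $\psi$ is differentiable, and $|\psi'(x)|\le2|x|$. For $|w|=|v|$, the same bounds give
$$(\psi'(x+v)-\psi'(x))(w)\le\psi(x+v+w)-\psi(x+v)-\psi'(x)(w)\le8D^2|v|^2\,.$$
Hence $\psi'$ is $8D^2$-Lipschitz.

With $z=\max(|x|,y)$ and $b=|x|/z$, and the convention $0/0=0$, put
$$U(x,y):=z^2+|x|^4/z^2,\qquad\Phi(x,y):=2b^2\psi'(x)\,.$$
Then $U(\cdot,y)$ is continuously differentiable, with derivative $\Phi(\cdot,y)$. Take two points with $0<z'\le z$. Then $|b-b'|\le(|x-x'|+|z-z'|)/z$ and $|\psi'(x')|\le2z$. It follows that $\Phi$ is $CD^2$-Lipschitz; the case $z'=0$ is immediate. Since $U(x_k,y_k)=U(x_k,y_{k-1})$, we get
$$U(x_k,y_k)-U(x_{k-1},y_{k-1})\le\Phi(x_{k-1},y_{k-1})(x_k-x_{k-1})+CD^2|x_k-x_{k-1}|^2\,.$$
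Sum over $k$ and use $U(x_N,y_N)\ge y_N^2$. \hfill$\square$

\section{Proof of the results for dominated variables}

We write $A_n:=V\circ\theta+\dots+V\circ\theta^n$. Conditional inequalities are applied at stopping times without further comment, by splitting according to the value of the stopping time.

\subsection{Proof of Lemma \ref{return}}
Let $h$ be the smallest element of $\{1,2,4,\dots\}$ such that $\E_0(A_{2n})\le\lambda n$ for every power of two $n\ge h$. It is $\F_0$-measurable, and finite by Lemma \ref{erg}. Rounding $n$ up to a power of two in \eqref{dom} gives $(ii)$ on the whole space. It remains to find $B$.

Let $R$ be a power of two. Let $h^R\le2R$ be the smallest power of two such that $\E_0(A_{2n})\le\lambda n$ for every power of two $n\in[h^R,R]$. Then $h^R=h$ as soon as $R\ge h$. By minimality,
\begin{equation}\label{mass}
\E_0(A_{h^R})>\lambda h^R/2\qquad\text{on }\{h^R\ge2\}\,.
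\end{equation}
Define stopping times by $t_0=0$ and $t_{i+1}=t_i+h^R\circ\theta^{t_i}$. Let $e_u$ be the indicator that $u$ is one of the $t_i$, and put $M=R^2$. Since $t_{i+1}$ is $\F_{t_i}$-measurable, \eqref{mass} gives
$$\E\sum_{u=0}^{M-1}(1-e_u)\le\E\sum_{i:\,t_i<M}(t_{i+1}-t_i-1)\le\frac2\lambda\,\E\sum_{i:\,t_i<M}(A_{t_{i+1}}-A_{t_i})\le\frac2\lambda(M+2R)\E(V)\,.$$
The function $w_R:=M^{-1}\sum_{u=0}^{M-1}e_u\circ\theta^{-u}$ is $\F_0$-measurable, with values in $[0,1]$. Let $w$ be a weak limit in $L^2(\F_0)$ of a subsequence of $(w_R)$, as $R\to\infty$. Then $0\le w\le1$ and $\E(1-w)\le2\E(V)/\lambda$.

Fix $j\ge1$. By construction, $e_{u+j}\ge e_u$ on $\{h^R\circ\theta^u=j\}$, and $e_{u+j}+e_u\le1$ on $\{h^R\circ\theta^u>j\}$. Compose with $\theta^{-u}$ and average over $0\le u<M$. The average of the $e_{u+j}\circ\theta^{-u}$ differs from $w_R\circ\theta^j$ by at most $j/M$. Since $h^R$ is eventually equal to $h$, we obtain in the limit
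$$w\circ\theta^j\ge w\quad\text{on }\{h=j\},\qquad\qquad w\circ\theta^j+w\le1\quad\text{on }\{h>j\}\,.$$
Hence $B:=\{w>1/2\}$ satisfies $(i)$, and $\P(B^c)\le2\E(1-w)\le4\E(V)/\lambda<1$.

Finally, Kac's formula gives $\E((h-1)\I_B)=\P(B^c)$. Treating separately the cases $h=1$ and $h\ge2$, and using $(ii)$ with $n=h$, we get
$$\E(\osc(0,h)^2\I_B)\le\E(|X|^2)+8\lambda\,\E(h\I_{B\cap\{h\ge2\}})\le2\E(V)+16\lambda\P(B^c)\le66\,\E(V)\,.\eqno\square$$

\subsection{Blocks and cycles}
Fix $\lambda>4\E(V)$, the corresponding set $B$, and $0<\eta\le1$. Put
$$I_k:=[-2^k,2^k],\qquad\delta_k:=\eta\sqrt{\lambda m_k}\,.$$
A \emph{block} is an interval between two consecutive points of $\T$.

\smallskip

\emph{Large blocks.} Let $\Theta_k$ be the sum of the oscillations of those blocks which overlap $I_k$ and have oscillation larger than $\delta_k$. Define $\Theta_k'$ in the same way, omitting the block which has $0$ in its interior, if there is one. On $B$ we have $\Theta_k=\Theta_k'$.

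Let $\Omega_0:=\osc(0,h)\I_B$. A block counted in $\Theta_k'$ starts in $[0,2^k)$ or ends in $(-2^k,0]$. The induced map on $B$ is invertible and measure preserving, so
$$\E(\Theta_k')\le2^{k+1}\E(\Omega_0\I_{\{\Omega_0>\delta_k\}})\,.$$
Now $2^k/b_k=\sqrt{m_k}$. Also, $m_j/m_k\le(1+k-j)2^{j-k}$ for $j\le k$, so that $\sum_k\sqrt{m_k}\,\I_{\{\sqrt{m_k}<x\}}\le Cx$. Therefore
\begin{equation}\label{large}
\sum_{k\ge0}\frac{\E(\Theta_k')}{b_k}\le\frac{C\,\E(\Omega_0^2)}{\eta\sqrt\lambda}\le\frac{C\,\E(V)}{\eta\sqrt\lambda}\,.
\end{equation}
In particular, $\Theta_k=o(b_k)$ almost surely.

\smallskip

\emph{Cycles.} Fix $k$. Let $\tau_0$ be the first point of $\T$ in $[-2^k,\infty)$, and let
$$\tau_{j+1}:=\inf\Big\{t\in\T:\ t>\tau_j,\ \max_{\tau_j\le i\le t}|S_i-S_{\tau_j}|>\delta_k\Big\}\,.$$
These are stopping times, possibly infinite. We call $[\tau_j,\tau_{j+1}]$ the $j$-th \emph{cycle}. Without its last block, a cycle has oscillation at most $2\delta_k$, and $[-2^k,\tau_0]$ lies in a single block. No block overlaps two members of an aligned family. Hence, if the points $\tau_j$ cut the members of an aligned family of subintervals of $I_k$ into $q$ parts altogether, then
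\begin{equation}\label{parts}
\sum_I\osc(I)\le3q\delta_k+\Theta_k\,.
\end{equation}

For $0<a<1$, call a cycle \emph{$a$-short} if its length is at most $a\eta^2m_k/2$. Let $n$ be the integer part of this number. If the $j$-th cycle is $a$-short, then $h\circ\theta^{\tau_j}\le n$ and $S_n^*\circ\theta^{\tau_j}>\delta_k$. By Lemma \ref{return}$(ii)$, this has conditional probability at most $2\lambda n/\delta_k^2\le a$ given $\F_{\tau_j}$. By successive conditioning, for $q$ given cycles,
\begin{equation}\label{short}
\P(\text{at least $s$ of them are $a$-short})\le2^qa^s\,.
\end{equation}
The same bound holds conditionally on $\F_{\tau_1}$, if these cycles have indices at least $1$.

Let $s_k:=\lceil4e^4r_k/\eta^2\rceil$. The interval $I_k$ contains at most $s_k$ cycles which are not $e^{-4}$-short. So, if $\tau_{2s_k+1}\le2^k$, at least $s_k$ of the cycles $1,\dots,2s_k$ are $e^{-4}$-short. Moreover, $\tau_1\le2^k$ implies $\osc(I_k)>\delta_k$, and $\E(\osc(I_k)^2)\le2^{k+4}\E(V)$. Thus
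\begin{equation}\label{count}
\P(\tau_{2s_k+1}\le2^k)\le e^{-2s_k}\,\P(\tau_1\le2^k)\le16\,r_ke^{-2s_k}\frac{\E(V)}{\eta^2\lambda}\,.
\end{equation}
The series $\sum_kr_ke^{-2s_k}$ is bounded by an absolute constant.

\subsection{Proof of Theorem \ref{maxlil}}
Take $\eta=1$. By Lemma \ref{return}, \eqref{large} and \eqref{count}, there is an event of probability at least $1-C\E(V)/\lambda$ on which $\Theta_k\le\sqrt\lambda\,b_k$ and $\tau_{2s_k+1}>2^k$ for every $k$. On this event, \eqref{parts} applied to the single interval $I_k$ gives
$$\osc(I_k)\le3(2s_k+2)\delta_k+\Theta_k\le C\sqrt\lambda\,b_k\qquad\text{for every $k$}.$$
For $2^{k-1}<|n|\le2^k$ we have $b_k\le C\sqrt{|n|L(L(|n|))}$. This proves \eqref{weak} when $x^2/\E(V)$ exceeds an absolute constant. For smaller $x$ it is trivial. \hfill$\square$

\subsection{Proof of Proposition \ref{incr}}
Fix $\eta$. There is $K=K(\eta)$ such that $2s_k+1\le Kr_k$ for all $k$. Choose $a$ with $2^Ka\le e^{-2}$, and note that $\sum_ke^{-2r_k}<\infty$. By \eqref{short}, \eqref{count} and the Borel-Cantelli lemma, almost surely for large $k$, fewer than $r_k$ of the cycles contained in $I_k$ are $a$-short.

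Let $\eps=a\eta^2/2$ and consider a family as in the statement. Its members contain at most $r_k$ cycles which are not $a$-short. Each member is cut by the $\tau_j$ into whole cycles and at most two other parts. So there are at most $6r_k$ parts, and \eqref{parts} gives
$$\Xi_k(\eps)\le18\eta\sqrt\lambda\,b_k+\Theta_k\,.$$
Since $\Theta_k=o(b_k)$, $\Xi_k$ is non-decreasing and $\eta$ is arbitrary, the result follows. \hfill$\square$

\subsection{Proof of Theorem \ref{asip}: the ASIP}
Let $B$ be as in Proposition \ref{incr}.

\smallskip

\emph{Step 1: a set of uniform convergence.} For $q\ge1$ choose a finite partition $\mathcal P_q$ of $\X$ into $\gamma$-continuity sets, all of diameter at most $1/q$, except one of $\gamma$-measure at most $1/q$. By the quenched CLT,
$$d_{n,q}:=\sum_{\Delta\in\mathcal P_q}\big|\P_0(S_n/\sqrt n\in\Delta)-\gamma(\Delta)\big|\underset{n\to\infty}\longrightarrow0\qquad\text{a.s.}$$
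Egorov's theorem, applied to $\sum_q2^{-q}d_{n,q}$, gives $G\in\F_0$, with $G\subset B$ and $\P(G)>0$, on which the convergence is uniform for each $q$. Hence there are $q_k\to\infty$ such that, for large $k$, $d_{n,q_k}\le1/q_k$ on $G$ for all $n\ge m_k/8$.

\smallskip

\emph{Step 2: the coupling.} For large $k$, cut each of $[2^{k-1},2^k]$ and $[-2^k,-2^{k-1}]$ into $r_k$ intervals with lengths in $[m_k/4,m_k]$. We call them the \emph{cells} of rank $k$. Attach to the cells independent uniform variables $U_c$, independent of $\F$.

For a cell $c=[a,b]$ of rank $k$, let $\rho$ be the first $t\in[a,(a+b)/2]$ such that $\theta^t\in G$. If there is no such $t$, use $U_c$ to sample $Y_c$ from $\gamma$. Otherwise put $\xi_c:=(S_b-S_\rho)/\sqrt{b-\rho}$. Conditionally on $\F_\rho$, use $U_c$ to couple maximally the element of $\mathcal P_{q_k}$ containing $\xi_c$ with a random element $\Delta$ of law $(\gamma(\Delta))_\Delta$, and then to sample $Y_c$ from $\gamma(\cdot|\Delta)$. Say that $c$ is \emph{matched} if $\rho$ exists and $|Y_c-\xi_c|\le1/q_k$.

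Condition on $\F_a$ and on the uniform variables of the other cells. Then $Y_c$ has law $\gamma$, and the probability that $\rho$ exists but $c$ is not matched is at most $2/q_k$. Everything attached to the cells on the left of $c$ is measurable for this conditioning. So the $Y_c$ are i.i.d. with law $\gamma$.

Let $(\zeta_i')_{i\in\Z}$ be i.i.d. of law $\gamma$, independent of all the above. For $a<i\le b$ put
$$\zeta_i:=\zeta_i'-\frac1{b-a}\sum_{a<j\le b}\zeta_j'+\frac{Y_c}{\sqrt{b-a}}\,,$$
and put $\zeta_i:=\zeta_i'$ for the finitely many remaining $i$. The $\zeta_i$ are i.i.d. of law $\gamma$, and $Z_b-Z_a=\sqrt{b-a}\,Y_c$.

\smallskip

\emph{Step 3: the unmatched times are rare.} In the rest of the proof, sums over $c$ run over the cells of rank $k$. The probability that at least $\eps r_k$ of these cells are unmatched although $\rho$ exists is at most $4^{r_k}(2/q_k)^{\eps r_k}$. This is less than $e^{-2r_k}$ for large $k$. So their number is almost surely $o(r_k)$.

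Put $u_c=\rho-a$ if $\rho$ exists, and $u_c=(b-a)/2$ otherwise. Let $\varrho:=\min\{t\ge0:\theta^t\in G\}$, which is almost surely finite. For every integer $\ell$, at least $u_c-\ell$ integers $t\in[a,b)$ satisfy $\varrho\circ\theta^t>\ell$. By Birkhoff's theorem, $\limsup_k2^{-k}\sum_cu_c\le2\P(\varrho>\ell)$. Hence $\sum_cu_c=o(2^k)$ almost surely.

Put $\ell_c=u_c$ if $c$ is matched, and $\ell_c=b-a$ otherwise. We have shown that
\begin{equation}\label{rare}
\sum_c\ell_c=o(2^k)\qquad\text{a.s.}
\end{equation}

\emph{Step 4: the error.} By Fernique's theorem, $\E(\exp(\alpha|Y_c|^2))<\infty$ for some $\alpha>0$. Chernoff's bound and the Borel-Cantelli lemma give $\sum_c|Y_c|^2=O(r_k)$ almost surely. For a matched cell,
$$|(S_b-S_\rho)-(Z_b-Z_a)|\le\sqrt{m_k}/q_k+\sqrt{\ell_c}\,|Y_c|\,,$$
while for an unmatched cell $|Z_b-Z_a|=\sqrt{\ell_c}\,|Y_c|$. By \eqref{rare} and the Cauchy-Schwarz inequality, the sum of these bounds over the cells of rank $k$ is $o(b_k)$.

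Remove from $[2^{k-1},2^k]$ the interiors of the intervals $[\rho,b]$ of the matched cells. What remains is a family of at most $r_k+1$ intervals. It is aligned, because $G\subset B$, and its total length is $o(2^k)$. By Proposition \ref{incr}, the sum of the oscillations over this family is $o(b_k)$. Hence the increment of $S-Z$ between any two endpoints of cells in $[2^{k-1},2^k]$ is $o(b_k)$, uniformly.

Inside a cell, the oscillation of $S$ is at most $\Xi_k(1/r_k)=o(b_k)$. By L\'evy's inequality, the probability that $Z$ oscillates by more than $\eps b_k$ in some cell of rank $k$ is $O(r_k\exp(-\alpha\eps^2r_k^2/4))$, which is summable.

Thus the oscillation of $S-Z$ on $[2^{k-1},2^k]$ is almost surely $o(b_k)$. The same argument applies to $[-2^k,-2^{k-1}]$. Since $\sum_{j\le k}b_j\le Cb_k$, the ASIP follows. \hfill$\square$

\subsection{Proof of the quenched WIP and of Proposition \ref{second}}
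We start with two consequences of domination.

\smallskip

\emph{Uniform integrability.} Let $\tau$ be the first $k\ge1$ with $|S_k|>x\sqrt n$, and let $W=V+|X|^2$. On $\{\tau\le n\}$ we have $S_n^*\le x\sqrt n+|X_\tau|+S_n^*\circ\theta^\tau$. By \eqref{dom} at time $\tau$,
$$\E_0\big((S_n^*-x\sqrt n)_+^2\big)\le2\E_0\Big(\I_{\{\tau\le n\}}\sum_{i=1}^{3n}W\circ\theta^i\Big)\le6nx\,\P_0(\tau\le n)+2\sum_{i=1}^{3n}\E_0\big((W\I_{\{W>x\}})\circ\theta^i\big)\,.$$
Also, $\limsup_n\P_0(\tau\le n)\le2\E(V)/x^2$. By Lemma \ref{erg}, there is a deterministic function $\kappa$, with $\kappa(x)\to0$ as $x\to\infty$, such that
\begin{equation}\label{UI}
\limsup_nn^{-1}\E_0\big((S_n^*)^2\I_{\{S_n^*>x\sqrt n\}}\big)\le\kappa(x)\qquad\text{a.s.}
\end{equation}

\emph{Choice of times.} Let $r\ge2$, and let $G\in\F_0$ with $\P(G^c)\le\eps$. Put $t_0=0$ and $t_r=n$. For $0<j<r$, let $t_j$ be the first minimizer of $\P_0(\theta^t\notin G)$ over the integers $t\in[jn/r,(j+1/2)n/r]$. These times are $\F_0$-measurable, and the gaps $n_j:=t_{j+1}-t_j$ lie in $[n/(2r),2n/r]$. By Lemma \ref{erg}, almost surely on $G$ and for large $n$,
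\begin{equation}\label{times}
\P_0(\theta^{t_j}\notin G)\le2\eps,\qquad0\le j<r\,.
\end{equation}

\emph{The quenched WIP.} Assume the quenched CLT. Fix $\eta,\eps>0$ and $r$, and put $x=\eta\sqrt{r/2}$. By Egorov's theorem we may choose $G$ so that, on $G$ and for $n$ larger than a deterministic integer, two properties hold. First, the quantity in \eqref{UI} is at most $\kappa(x)+\eps$. Second, the conditional law of $S_n/\sqrt n$ is within $\eps$ of $\gamma$ in the bounded Lipschitz distance.

By \eqref{times} and Markov's inequality, on $G$ and for large $n$,
$$\P_0\Big(\max_jS_{n_j}^*\circ\theta^{t_j}>\eta\sqrt n\Big)\le\frac{\kappa(x)+\eps}{\eta^2}+2r\eps\,.$$
Outside this event, the polygonal line is within $2\eta$ of its linear interpolation at the times $t_j/n$. In this interpolation, replace the $r$ increments by independent Gaussian ones, from the last to the first. Conditioning on $\F_{t_j}$ shows that each replacement costs at most $C\eps$ in the bounded Lipschitz distance. The result is a Brownian motion interpolated with mesh at most $2/r$. Let successively $n\to\infty$, $\eps\to0$, $r\to\infty$ and $\eta\to0$. This completes the proof of Theorem \ref{asip}.

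\smallskip

\emph{Proof of Proposition \ref{second}.} The quenched CLT implies $(i)$ and $(ii)$ by \eqref{UI}. Conversely, assume $(i)$ and $(ii)$. Fix $x^*$ with $|x^*|\le1$, let $\sigma^2$ be the constant in $(i)$, and put
$$\Delta_n(s):=\big|\E_0\big(e^{isx^*(S_n)/\sqrt n}\big)-e^{-\sigma^2s^2/2}\big|\,.$$
Use $|e^{iy}-1-iy+y^2/2|\le\min(|y|^3,y^2)$, together with $(i)$ and \eqref{UI} at $x=a^{-1/2}$. This gives
$$\limsup_n\sup_{|s|\le a}\Delta_n(s)\le a^2\kappa'(a)\qquad\text{a.s.},$$
where $\kappa'$ is deterministic and $\kappa'(a)\to0$ as $a\to0$.

Fix $s\ne0$ and $r$, and let $a=|s|\sqrt{2/r}$. Choose $G$ on which this bound holds up to $\eps$, for all $n$ larger than a deterministic integer. Split $S_n$ at the times $t_j$ and condition successively on $\F_{t_{r-1}},\dots,\F_{t_0}$. By \eqref{times}, on $G$,
$$\limsup_n\Delta_n(s)\le r\big(a^2\kappa'(a)+5\eps\big)=2s^2\kappa'(a)+5r\eps\,.$$
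Letting $\eps\to0$ and then $r\to\infty$, we get $\Delta_n(s)\to0$ almost surely.

By $(ii)$ and the boundedness of $\E_0(|S_n|^2)/n$, the conditional laws of $S_n/\sqrt n$ are almost surely tight. Take a countable $\mathbb Q$-linear subspace of $\X^*$ which is weak$^*$ sequentially dense. Almost surely, the characteristic functional of every limit point is equal to $e^{-\sigma^2(x^*)/2}$ on this subspace. So the limit point is unique, deterministic, centered and Gaussian. \hfill$\square$

\section{Proof of the maximal inequalities under projective conditions}

\subsection{Proof of Lemma \ref{bilinear}}
Fix $N$. For $i<k\le N$ let $d_p:=a_p(i)-a_p(k)$. Then $|d_{p+1}-d_p/2|\le1/2$, and $d_p=0$ for large $p$. So, if $d_J\ge2$, there is a unique $p\ge J$ with $d_p\ge2>d_{p+1}$. We call it the level of the pair $(i,k)$. At this level, $d_p\in\{2,3\}$.

Having level $p$ depends only on $a_p(i)$ and $a_p(k)$. Hence the pairs of level $p$ form a disjoint union of products $I\times I'$. Here $I=(v-2^p,v]$ with $v\equiv N\pmod{2^p}$, and $I'\subset(-\infty,N]$ is the translate of $I$ by $2\cdot2^p$ or by $3\cdot2^p$. Indices $i\le0$ may be included, since they contribute nothing.

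Let $\ell_p$ realize the minimum in $\Gamma(2^p)$, and cut $I$ into intervals $(t-\ell_p,t]$. Then $R_N^J(H)$ is a sum of terms
$$(H_t-H_{t-\ell_p})(S_{t+j+2^p}-S_{t+j})\,,$$
indexed by distinct triples $(p,t,j)$. In each of them, $p\ge J$, $t\ge1$, $j$ is a multiple of $\ell_p$ in $[2^p,3\cdot2^p)$, and
$$t+j+2^p\le N,\qquad N\equiv t+j\pmod{2^p}\,.$$
The conditional expectation of such a term given $\F_t$ is bounded in absolute value by $Q_{p,j}\circ\theta^t$, where
$$Q_{p,j}:=\osc(-\ell_p,0)\,|\E_0(S_{j+2^p}-S_j)|\,.$$
If a triple occurs for some $N\in[n,2n)$, then $2^p<n$ and $t\le2n$. It then occurs for at most $2n/2^p$ such values of $N$. The inequality therefore holds with
$$V^J:=\sum_{p\ge J}2^{1-p}\sum_jQ_{p,j}\,.$$
For each $p$ there are $2^{p+1}/\ell_p$ values of $j$, and $\E(Q_{p,j})\le\ell_p\Gamma(2^p)$. This gives the bound on $\E(V^J)$. \hfill$\square$

\subsection{Proof of Proposition \ref{projdom}}
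Let $\Phi$ be given by Lemma \ref{path}. For $0\le i\le j$ we have $S_j^*-S_i^*\le\osc(i,j)$. So $H_i:=\Phi(S_i,S_i^*)/(CD^2)$, $i\ge0$, defines a weight if $C$ is large enough.

The pairs in \eqref{pairs} which are not counted in $R_N^0(H)$ are those with $k=i+1$. They contribute at most $\sum_{k\le N}|X_k|^2$. By Lemma \ref{path}, for $n\le N<2n$,
$$\E_0((S_n^*)^2)\le\E_0((S_N^*)^2)\le CD^2\Big(\sum_{k=1}^{2n}\E_0(|X_k|^2)+|\E_0(R_N^0(H))|\Big)\,.$$
Average over $N$ and apply Lemma \ref{bilinear}. We obtain \eqref{dom} with $V=CD^2(|X|^2+V^0)$. \hfill$\square$

\section{Proof of the limit theorems under projective conditions}

\subsection{Proof of Theorem \ref{proj}}
By Proposition \ref{projdom}, $X$ is dominated. In view of Theorem \ref{asip}, it suffices to check the two conditions of Proposition \ref{second}.

\smallskip

\emph{Condition $(ii)$.} Let $F$ run through an increasing sequence of finite-dimensional subspaces with dense union. The image of $X$ in $\X/F$ has coefficients $\Gamma^F(2^p)\le\Gamma(2^p)$. By dominated convergence, each $\Gamma^F(2^p)$ tends to $0$, and so does $\E(\dist(X,F)^2)$. By Proposition \ref{projdom}, applied in $\X/F$, this image is dominated by some $V_F$ with $\E(V_F)\to0$. Lemma \ref{erg} gives $(ii)$.

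\smallskip

\emph{Condition $(i)$.} Fix $x^*$ with $|x^*|\le1$, and put
$$\xi_k:=x^*(X_k),\qquad v_n:=\E_0(x^*(S_n))/\sqrt n,\qquad u_n:=\E_0(x^*(S_n)^2)/n\,.$$
By \eqref{dom} and Lemma \ref{erg}, these two sequences are almost surely bounded, and
$$\max_{n\le N\le(1+\eps)n}\E_0(|S_N-S_n|^2)\le\E_0(A_{n+2\lfloor\eps n\rfloor}-A_n)=(2\eps\E(V)+o(1))\,n\,.$$
So they oscillate slowly: $\limsup_n\max_{n\le N\le(1+\eps)n}|u_N-u_n|\to0$ as $\eps\to0$, and likewise for $(v_n)$. It is therefore enough to find a constant $\sigma^2$ such that, almost surely,
\begin{equation}\label{cesaro}
\frac1n\sum_{N=n}^{2n-1}|v_N|\to0\qquad\text{and}\qquad\frac1n\sum_{N=n}^{2n-1}|u_N-\sigma^2|\to0\,.
\end{equation}

\emph{The mean.} Let $c=\eps\sqrt n$ and $\bar X=\max_{1\le k\le2n}|X_k|$. Consider the weight $H_i=s_ix^*$, where $s_i=\min(S_i^*,c)$. For $n\le N<2n$,
$$c\,x^*(S_N)=\sum_{k=1}^N(c-s_{k-1})\xi_k+\sum_{k=1}^NH_{k-1}(X_k)\,.$$
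The first sum equals $\int_0^c\sum_{k\le N}\I_{\{S_{k-1}^*\le y\}}\xi_k\,dy$. The integrand is $x^*(S)$ stopped when $|S|$ first exceeds $y$. So the first sum is bounded by $c(c+\bar X)$ in absolute value. The second sum differs from $R_N^J(H)$ by at most $2^{J+1}c\bar X$, because $\sum_i|s_i-s_{i-1}|\le c$. Lemmas \ref{erg} and \ref{bilinear} give
$$\limsup_n\frac1n\sum_{N=n}^{2n-1}|v_N|\le\eps+\frac{2\E(V^J)}\eps\,.$$
Let $J\to\infty$ and then $\eps\to0$.

\smallskip

\emph{The variance.} Now take $H_i=x^*(S_i)x^*$ for $i\ge0$. Then $x^*(S_N)^2=T_N+2R_N^J(H)$, where $T_N$ is the sum of the $\xi_i\xi_k$ over $1\le i,k\le N$ with $|a_J(i)-a_J(k)|\le1$. Put
$$m=2^J,\qquad\beta=\xi_{-m+1}+\dots+\xi_0,\qquad Y=\beta(\beta+2\beta\circ\theta^{-m})\,.$$
Then $T_N$ is the sum of the $Y\circ\theta^t$ over $1\le t\le N$ with $t\equiv N\pmod m$, up to a boundary term at the origin. This term is bounded by an integrable variable independent of $N$. Summing over $m$ consecutive values of $N$ and using Lemma \ref{erg}, we get
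$$\frac1{mN}\sum_{r=0}^{m-1}\E_0(T_{N+r})\underset{N\to\infty}\longrightarrow\sigma_J^2:=\frac{\E(Y)}m\qquad\text{a.s.}$$
Since $u_{N+r}-u_N\to0$ for fixed $r$, Lemma \ref{bilinear}, applied with $n$ and with $2n$, yields
$$\limsup_n\frac1n\sum_{N=n}^{2n-1}|u_N-\sigma_J^2|\le C\,\E(V^J)\qquad\text{a.s.}$$
As $\E(V^J)\to0$, the sequence $(\sigma_J^2)$ is Cauchy. Its limit $\sigma^2$ satisfies \eqref{cesaro}. \hfill$\square$

\subsection{Proof of Corollary \ref{both}}
The choice $\ell=1$ gives $\Gamma(n)\le\sum_{n<i<4n}\E(|X_0|\,|\E_0(X_i)|)$. So \eqref{DR} implies \eqref{new}.

Under \eqref{MW}, we have $\|S_n^*\|_2=O(\sqrt n)$. This is proved in \cite{PU} for real variables and in \cite[Corollary 4.2]{Cuny} for $2$-smooth spaces. Moreover, $\|\E_0(S_{j+n}-S_j)\|_2\le\|\E_0(S_n)\|_2$ for $j\ge0$. The choice $\ell=n$ and the Cauchy-Schwarz inequality give $\Gamma(n)=O(n^{-1/2}\|\E_0(S_n)\|_2)$, and \eqref{new} follows. \hfill$\square$

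\subsection{Proof of Proposition \ref{counter}}
For $k\ge2$ put
$$n_k=2^{k^2},\qquad p_k=\frac1{kn_k},\qquad T_k=\lfloor n_k/k\rfloor,\qquad h_k=k^{1/4}\sqrt{n_k}\,,$$
and let $\psi_k(j):=h_k(1-|j-T_k|/T_k)_+$. Take independent variables $\epsilon_i$ and $\xi_{k,i}$, $i\in\Z$, where the $\epsilon_i$ are symmetric signs and $\xi_{k,i}$ is Bernoulli with parameter $p_k$. Let $\theta$ be the shift in $i$, and let $\F_0$ be generated by the variables with $i\le0$. Define
$$g_k(i):=\sum_j\psi_k(j)\xi_{k,i-j},\qquad g(i):=\sum_kg_k(i),\qquad X_i:=\epsilon_i+g(i)-g(i-1)\,.$$
Since $\sum_kT_kp_k<\infty$, $g(i)$ is almost surely finite. Since $\sum_kh_k/T_k<\infty$, $X$ has moments of all orders. We have $S_n=\epsilon_1+\dots+\epsilon_n+g(n)-g(0)$.

Almost surely, only finitely many $\xi_{k,i}$ with $-2T_k<i\le0$ are non-zero. So the variables of index $i\le0$ contribute to $(g(i))_{i\ge0}$ a sequence which is bounded by a finite $\F_0$-measurable variable.

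Let $M_{k,n}$ be the maximum over $[0,n]$ of the contribution to $g_k$ of the variables of positive index. It is independent of $\F_0$. If $np_k\le1$, then
$$\|M_{k,n}\|_2\le h_k\min(1,n/T_k)\sqrt{2np_k}\,.$$
If $np_k>1$, cover $[1,n]$ by at most $2np_k$ intervals of length $1/p_k$. Each value $g_k(i)$ involves at most two of them. The number of non-zero $\xi_{k,i}$ in one interval has a bounded fourth moment. So $\|M_{k,n}\|_2\le Ch_k(np_k)^{1/4}$. In both cases,
$$\|M_{k,n}\|_2/\sqrt n\le Ck^{-1/4}\min\big(1,\,n/T_k,\,(kn_k/n)^{1/4}\big)\,.$$
The sum of these minima over $k$ is bounded in $n$, and each of them tends to $0$. Hence $\sum_k\|M_{k,n}\|_2=o(\sqrt n)$, and
$$\E_0\big(\max_{0\le i\le n}|g(i)-g(0)|^2\big)=o(n)\qquad\text{a.s.}$$
The quenched WIP and the three assertions on conditional moments now follow from the corresponding facts for $\epsilon_1+\dots+\epsilon_n$.

Finally, the events $\{\xi_{k,i}=1\text{ for some }1\le i\le n_k\}$ are independent, with probabilities at least $1/(2k)$. So, almost surely, for infinitely many $k$ there is $i\in[T_k,2n_k]$ with $g(i)\ge h_k$. Since $h_k/\sqrt{n_kL(L(n_k))}\to\infty$, the last assertion follows from the LIL for the $\epsilon_i$. \hfill$\square$

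\end{document}
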